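\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\mc}{\mathcal}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\Tout}{T^{out}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Broadcast Erasure Channel with Feedback Beyond Three Users --- Counterexamples and Approximate Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-user broadcast erasure channel with ACK/NACK feedback and one message per user. The permutation outer bound of Gatzianas, Georgiadis and Tassiulas and of Wang is known to be the capacity region for $N\le 3$. We derive a stronger outer bound and use it to show that the permutation bound fails to be the capacity region for every $N\ge4$, even when erasures are independent across users. We then show how much of it survives. For independent erasures, it is exact under a condition weaker than one-sided fairness, and it is always within a factor of $5$ of capacity. For arbitrary erasures, it is within a factor of $O(\log N)$. Finally, we prove that the capacity regions of these channels determine the closure of the entropy region. It follows that no algorithm can produce, for each $N$, a linear programming or semialgebraic formula for the capacity, and that linear codes do not always achieve it.
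\end{abstract}

\section{Introduction}\label{intro}

In a broadcast packet erasure channel (BPEC), each transmitted packet reaches a random subset of the users. Feedback tells the transmitter who has overheard what, so that one coded packet can later serve several users. The two-user feedback capacity region was found in \cite{GT}.

For $N$ users, Gatzianas, Georgiadis and Tassiulas \cite{GGT} and, independently, Wang \cite{Wang} applied the degraded channel method of \cite{OL} to obtain one inequality for each ordering of the users. We call the result the \emph{permutation bound}. Both papers achieve this bound in three cases: $N=3$, symmetric channels, and spatially independent channels with one-sided fair rates. The case $N\ge4$ is posed as an open problem in \cite{GGT}. Reference \cite{Wang} also gives a linear programming inner bound, which met the permutation bound in almost all of its numerical experiments.

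Later work treats XOR-only policies \cite{AGGT}, receiver side information \cite{PG}, caches \cite{GKY}, two-user channels with memory \cite{HS}, and the distance between the symmetric capacity region and the cut-set bound \cite{KV}. To our knowledge, it has remained open whether the permutation bound is the capacity region of every BPEC, or even of every spatially independent one.

This paper answers both questions in the negative. We prove a new outer bound (Theorem~\ref{th:outer}) and show that it is strictly tighter for an open set of independent four-user channels (Theorem~\ref{th:counter}). Thus three is the largest number of users for which the capacity theorem of \cite{GGT,Wang} holds without restrictions. On the positive side, we enlarge the set of rates at which the capacity of an independent channel is known exactly (Theorem~\ref{th:fair}). We also determine the entire region within a factor of $5$ for independent channels, and within $O(\log N)$ for all channels (Theorem~\ref{th:approx}). Lastly, we show that an exact solution for all channels would describe the closure of the entropy region (Theorem~\ref{th:hard}). By a theorem of Yashfe \cite{Yashfe}, this excludes any general formula of the type found in \cite{GGT,Wang}.

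Several ideas are borrowed. Comparing output entropies after dividing by reception probabilities is the usual direct route to the permutation bound; see \cite{PG,GKY}. We combine it with submodularity, as used in index coding \cite{BKL13}, and with fictitious receivers, in the spirit of \cite{GN}. Entropy functions and matroids have been encoded in networks in \cite{CG} and in index coding problems in \cite{ESG,BKL11}. The additional difficulty here is that the side information is not given in advance. The transmitter creates it, and may code adaptively while doing so.

Section~\ref{model} fixes the model and quotes the earlier results we use. Section~\ref{outer} gives the outer bound and Section~\ref{four} the counterexamples. Achievability is the subject of Section~\ref{ach}, and the link to the entropy region is made in Section~\ref{hard}. Section~\ref{concl} lists what remains open. The longer proofs are in the Appendices.

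\section{System model and definitions}\label{model}

The users form the set $\mc N=\{1,\ldots,N\}$, and we write $[i]=\{1,\ldots,i\}$. In slot $t$, the transmitter sends a packet $X_t\in\{0,1\}^L$. The channel states $Z_t$ are iid with law $\mu$ on a finite set $\Omega$. User $i$ receives $X_t$ if $Z_t$ lies in a given set $F_i\subseteq\Omega$, and sees an erasure otherwise. For $A\subseteq\mc N$, let
\[
F_A=\bigcup_{i\in A}F_i,\qquad p_A=\mu(F_A).
\]
We abbreviate $p_{\{1,2\}}$ to $p_{12}$, and so on. We assume $p_i>0$ and set $\epsilon_i=1-p_i$. The channel is \emph{independent} if $p_A=1-\prod_{i\in A}\epsilon_i$ for all $A$, and \emph{symmetric} if $p_A$ depends only on $|A|$.

The messages $W_1,\ldots,W_N$ are uniform and independent of each other and of the states. The packet $X_t$ is a function of the messages and of $Z^{t-1}$. Feedback is public: user $i$ decodes $W_i$ from its received packets and $Z^n$. All outer bounds below therefore also hold when each user knows only its own feedback.

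When $Z_t$ is just the erasure pattern, this is the public feedback model of \cite{GGT}. Common randomness does not enlarge the capacity region, because it can be fixed at a value that minimizes the average error probability. A finer state can be generated from the erasure pattern and common randomness, so refining $\Omega$ does not change the capacity either.

Rates are measured in packets per slot, and $R(A)=\sum_{i\in A}R_i$. The capacity region $\mc C$ is the closure of the set of rates achievable with vanishing error probability. We describe it through the \emph{delivery time}
\[
T(\bR)=\inf\{\tau>0:\bR/\tau\in\mc C\},\qquad \bR\ge\boldsymbol 0 .
\]
This function is homogeneous and, by timesharing, subadditive. The permutation bound is $\mc C\subseteq\mc C^{out}=\{\bR:\Tout(\bR)\le1\}$, where
\begin{equation}\label{perm}
\Tout(\bR)=\max_{\pi}\sum_{i=1}^N\frac{R_{\pi(i)}}{p_{\{\pi(1),\ldots,\pi(i)\}}}
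\end{equation}
and $\pi$ ranges over the permutations of $\mc N$. We use the following achievability result.

\begin{lemma}[{\cite[Theorems 1 and 3]{GGT}}]\label{lem:ggt}
Let $L>\log_2N$. Then
\[
T(\bR)\le\sum_{\varnothing\ne S\subseteq\mc N}\max_{i\in S}f^i_SR_i,\qquad
f^i_S=\sum_{H\subseteq S\setminus\{i\}}\frac{(-1)^{|S|-|H|-1}}{p_{\mc N\setminus H}} .
\]
If the channel is symmetric, then $T=\Tout$.
\end{lemma}

A \emph{polymatroid} on a finite set $J$ is a nondecreasing submodular function $g$ on the subsets of $J$ with $g(\varnothing)=0$. It is \emph{almost entropic} if it is a limit of functions $S\mapsto H(\xi_j:j\in S)$, where the $\xi_j$ take finitely many values. Its \emph{tight part} is
\[
g^{ti}(S)=g(S)-\sum_{j\in S}\big(g(J)-g(J\setminus\{j\})\big).
\]

\begin{lemma}[{\cite[Section 1, Lemma 1, Theorem 1, Corollary 1]{MC}}]\label{lem:mc}
The almost entropic polymatroids form a closed convex cone. They are preserved by conditioning, $g\mapsto g(\cdot\cup S_0)-g(S_0)$. A polymatroid $g$ is almost entropic if and only if $g^{ti}$ is.
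\end{lemma}

They are clearly also preserved by deleting variables and by grouping several variables into one.

\section{A stronger capacity outer bound}\label{outer}

\subsection{The intuition behind the bound}

Suppose that, after a round of uncoded transmissions to four users, five packets are undelivered. For $i=1,2$, user $i$ wants a packet $a_i$, which everyone else has. User 3 wants $b_1$ and $b_2$, where $b_i$ was missed only by users 3 and $i$. User 4 wants $d$, which only user 3 has. The pairs of packets that cannot be served by one XOR form the pentagon $a_1,b_1,b_2,a_2,d$. Any ordering of the users certifies at most two further transmissions, whereas a submodularity argument like that for the pentagon in \cite{BKL13} gives $5/2$.

This does not yet bound the capacity, since a code need not start with an uncoded round. We therefore apply submodularity to objects that exist for every code, namely the collections of packets sent while the state lay in a set $F$. Such a collection is the output of a fictitious receiver, and $F$ need not be a union of the sets $F_i$.

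\subsection{Statement of the bound}

\begin{theorem}\label{th:outer}
For every channel, every $L$ and every $\bR$, there are numbers $\phi(F,B)$, for $F\subseteq\Omega$ and $B\subseteq\mc N$, with the following properties.
\begin{enumerate}
\item $0\le\phi\le T(\bR)$, $\phi(F,\mc N)=0$, and $\phi$ is nonincreasing in both arguments.
\item If $F\supseteq F_i$ and $i\notin B$, then $\phi(F,B)=\phi(F,B\cup\{i\})+R_i/\mu(F)$.
\item The function $h(F,B)=R(B)+\mu(F)\phi(F,B)$ is an almost entropic polymatroid on the disjoint union of $\Omega$ and $\mc N$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Assume $\bR\ne\boldsymbol0$. Take codes with lengths $n\to\infty$ and vanishing error probability such that $H(W_i)/\nu\to R_i$, where $\nu=nL/T(\bR)$. For $z\in\Omega$, let $Y_{z,t}$ be $X_t$ if $Z_t=z$, and an erasure otherwise. Put $Y_{F,t}=(Y_{z,t}:z\in F)$ and
\[
\phi_n(F,B)=\frac1\nu\sum_{t=1}^nH(X_t\mid Y_F^{t-1},W_B,Z^{t-1}).
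\]
Each $\phi_n$ has property 1. Let $\phi$ be the limit along a convergent subsequence.

The states $Z_t,\ldots,Z_n$ are independent of $(W_{\mc N},Z^{t-1})$, which determines $X_t$ and $Y_F^{t-1}$. Hence
\[
H(Y_{F,t}\mid Y_F^{t-1},W_B,Z^n)=\mu(F)\,H(X_t\mid Y_F^{t-1},W_B,Z^{t-1}).
\]
By the chain rule,
\begin{equation}\label{hlim}
\frac1\nu H(Y_F^n,W_B\mid Z^n)=\frac{H(W_B)}\nu+\mu(F)\phi_n(F,B)\longrightarrow h(F,B).
\end{equation}
Property 3 now follows from Lemma~\ref{lem:mc}. If $F\supseteq F_i$, Fano's inequality gives $H(W_i\mid Y_F^n,Z^n)=o(n)$. Thus $h(F,B)=h(F,B\cup\{i\})$, which is property 2.
\end{IEEEproof}

Properties 1 and 2 give
\begin{equation}\label{step}
\phi(F,B)\ge\frac{R_i}{\mu(F')}+\phi(F',B\cup\{i\})\qquad\text{if }F'\supseteq F\cup F_i,\ i\notin B .
\end{equation}
Iterating \eqref{step} along a permutation recovers $T\ge\Tout$. Property 3 is the new constraint. If we keep only its monotonicity and submodularity inequalities, Theorem~\ref{th:outer} becomes a finite linear program. One consequence of that program will suffice for the next section.

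\begin{corollary}\label{cor:four}
Let $N\ge4$ and $G=F_3\cap F_4$. Put $q_0=\mu(G)$ and $q_A=\mu(G\cup F_A)$. Then $T=T(\bR)$ satisfies
\begin{equation}\label{pent}
q_1\Big(T-\frac{R_1}{p_1}\Big)+q_2\Big(T-\frac{R_2}{p_2}\Big)\ge
q_0\Big(\frac{R_3}{p_3}+\frac{R_4}{p_{34}}\Big)+q_{12}\Big(\frac{R_4}{p_{124}}+\frac{R_3}{p_{1234}}\Big).
\end{equation}
\end{corollary}

\begin{IEEEproof}
Since $h$ is submodular and nondecreasing,
\[
h(G\cup F_1,\{1\})+h(G\cup F_2,\{2\})\ge h(G,\varnothing)+h(G\cup F_{12},\{1,2\}).
\]
The terms $R_1+R_2$ cancel, leaving
\[
q_1\phi(G\cup F_1,\{1\})+q_2\phi(G\cup F_2,\{2\})\ge q_0\phi(G,\varnothing)+q_{12}\phi(G\cup F_{12},\{1,2\}).
\]
On the left, $\phi(G\cup F_i,\{i\})\le\phi(F_i,\{i\})\le T-R_i/p_i$. For the first term on the right, use $G\subseteq F_3$ and apply \eqref{step} with $(i,F')=(3,F_3)$ and then $(4,F_{34})$. For the second, use $G\subseteq F_4$ and apply \eqref{step} with $(4,F_{124})$ and then $(3,F_{1234})$.
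\end{IEEEproof}

Users 3 and 4 appear in opposite orders in the two terms on the right of \eqref{pent}. This is possible because the fictitious receiver $G$ is degraded with respect to both of them.

\section{Failure of the permutation bound for 4 or more users}\label{four}

\subsection{An example}

Consider the independent channel with
\[
(p_1,p_2,p_3,p_4)=(0.01,\ 0.01,\ 0.2,\ 0.5),\qquad \bR=(1,\ 1,\ 300,\ 2900).
\]
Users 1 and 2 are interchangeable, so there are twelve sums to compare in \eqref{perm}. Table~\ref{tab} lists them and shows that $\Tout(\bR)<6346$.

\begin{table}[ht]
\centering
\caption{The sums in \eqref{perm}, rounded to one decimal.}\label{tab}
\begin{tabular}{|c|c||c|c||c|c||c|c|}\hline
Order&Sum&Order&Sum&Order&Sum&Order&Sum\\\hline
1234&6309.7&1342&6345.3&3124&6279.5&4123&6297.4\\
1243&6330.5&1423&6338.0&3142&6307.8&4132&6300.3\\
1324&6317.0&1432&6340.9&3412&6336.6&4312&6303.3\\\hline
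\end{tabular}
\end{table}

Here $q_0=0.1$, $q_1=q_2=0.109$ and $q_{12}=0.11791$, so \eqref{pent} reads
\[
0.218\,(T-100)\ge0.1\Big(\frac{300}{0.2}+\frac{2900}{0.6}\Big)+0.11791\Big(\frac{2900}{0.50995}+\frac{300}{0.60796}\Big)>1362 .
\]
Thus $T(\bR)>6347$. The rate vector $\bR/6346$ lies in $\mc C^{out}$ but not in $\mc C$, for any packet length. The certified gap is only about $0.04\%$, so it would be easy to miss numerically.

\subsection{The general statement}

The same failure occurs whenever two unequal users are joined by two sufficiently weak ones.

\begin{theorem}\label{th:counter}
Let $N\ge4$ and $0<\epsilon_4<\epsilon_3<1$. For all sufficiently small $\eta>0$, every independent channel with these values of $\epsilon_3,\epsilon_4$ and with $p_1=p_2=\eta$ has $\mc C\subsetneq\mc C^{out}$, for every $L$. Moreover, $T(\bR)>\Tout(\bR)$ holds on a nonempty open set of parameters $(\epsilon_1,\ldots,\epsilon_N,R_1,\ldots,R_N)$.
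\end{theorem}

The proof is in Appendix~\ref{app:counter}. It chooses $R_3,R_4$ so that the better order of users 3 and 4 in \eqref{perm} is $(3,4)$ when they come first, and $(4,3)$ when they follow both weak users. Inequality \eqref{pent} then benefits from both orders at once.

\section{Achievable rates for any number of users}\label{ach}

By Theorem~\ref{th:counter}, the permutation bound can be exact for all independent channels only if the rates are restricted. The next result weakens the one-sided fairness restriction of \cite{GGT,Wang}. It uses the code of \cite{GGT}, and only the analysis is new.

\begin{theorem}\label{th:fair}
Let the channel be independent, with $\epsilon_1\ge\cdots\ge\epsilon_N$ and $L>\log_2N$. If
\begin{equation}\label{fair}
\frac{\epsilon_1R_1}{1-\epsilon_1}\ge\cdots\ge\frac{\epsilon_NR_N}{1-\epsilon_N},
\end{equation}
then $T(\bR)=\Tout(\bR)=\sum_iR_i/p_{[i]}$.
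\end{theorem}

\begin{IEEEproof}
Insert $1/p_{\mc N\setminus H}=\sum_{k\ge0}\prod_{j\notin H}\epsilon_j^k$, with $0^0=1$, in the definition of $f^i_S$. This gives
\begin{equation}\label{series}
f^i_S=\sum_{k\ge0}\epsilon_i^k\prod_{j\notin S}\epsilon_j^k\prod_{j\in S\setminus\{i\}}(1-\epsilon_j^k).
\end{equation}
If $|S|\ge2$, the term $k=0$ vanishes, and
\[
f^i_SR_i=\sum_{k\ge1}\frac{\epsilon_iR_i}{1-\epsilon_i}\cdot\frac{\epsilon_i^{k-1}}{1+\epsilon_i+\cdots+\epsilon_i^{k-1}}\cdot\prod_{j\notin S}\epsilon_j^k\prod_{j\in S}(1-\epsilon_j^k).
\]
The two fractions are nonincreasing in $i$, and the products do not depend on $i$. Hence the maximum in Lemma~\ref{lem:ggt} is attained at $i=\min S$. Summing \eqref{series} over the sets with $\min S=i$ gives $\sum_{k\ge0}\prod_{j\le i}\epsilon_j^k=1/p_{[i]}$. Therefore $T\le\sum_iR_i/p_{[i]}\le\Tout\le T$.
\end{IEEEproof}

One-sided fairness is the condition $\epsilon_1R_1\ge\cdots\ge\epsilon_NR_N$, which implies \eqref{fair}. Condition \eqref{fair} also covers rates proportional to the $p_i$ on every independent channel. In \cite{Wang}, these rates are obtained from one-sided fairness when all $p_i$ exceed $1/2$.

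For unrestricted rates, the permutation bound remains a good approximation.

\begin{theorem}\label{th:approx}
Let $N\ge2$.
\begin{enumerate}
\item If the channel is independent and $L>\log_2N$, then $\frac15\,\mc C^{out}\subseteq\mc C\subseteq\mc C^{out}$.
\item For any channel, if $L>3\log_2N$, then $\frac1{8+12\ln N}\,\mc C^{out}\subseteq\mc C\subseteq\mc C^{out}$.
\end{enumerate}
\end{theorem}

For the first part, we write $\bR$ as a sum of vectors covered by Theorem~\ref{th:fair}. For the second, we split the users into virtual users that form symmetric channels. Appendix~\ref{app:approx} contains the proofs.

\section{Arbitrary channel statistics and the entropy region}\label{hard}

One might hope to obtain the capacity by adding inequalities such as \eqref{pent} to the permutation bound. We now show that no effectively generated finite list does this for every $N$.

Let $g$ be a polymatroid on $J=[m]$. Put $w=g(J)+1$ and
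\[
\psi(S)=w|S|-g(J)+g(J\setminus S),\qquad S\subseteq J .
\]
Then $\psi$ is a polymatroid, and adding an element raises it by at least 1. For nonempty $S$ and $j\in S$, let
\[
a_S=\psi(J)-\psi(S),\qquad b_{S,j}=\psi(S\cap[j])-\psi(S\cap[j-1]).
\]
By submodularity,
\begin{equation}\label{greedy}
\sum_{j\in I}b_{S,j}\le\psi(I)\quad\text{for all }I\subseteq S,\text{ with equality for }I=S .
\end{equation}

For small $\theta>0$, we define a channel with $N=2^{m+1}-2$ users and a rate vector $\bR$. For each nonempty $S\subseteq J$, there is a user $u_S$ with rate $1$ and a user $v_S$ with rate $a_S\theta$. The states are as follows.
\begin{itemize}
\item State $(S,j)$, for $j\in S$, has probability $b_{S,j}\theta^2$. The packet is erased exactly at $u_S$ and at the users $v_{S'}$ with $j\in S'$.
\item State $\sigma_S$, for nonempty $S$, has probability $\theta$. The packet is erased only at $v_S$.
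\item With the remaining probability, every user receives the packet.
\end{itemize}
Define $\Delta_g(\theta)$ by
\[
T(\bR)=R(\mc N)+\theta^2\big(\psi(J)+\Delta_g(\theta)\big).
\]

\begin{theorem}\label{th:hard}
For every $L$, we have $\Delta_g(\theta)\ge0$. If $g$ is almost entropic, then $\Delta_g(\theta)=O(\theta)$ as $\theta\to0$. Otherwise, $\liminf_{\theta\to0}\Delta_g(\theta)>0$.
\end{theorem}

\begin{IEEEproof}[Outline of proof]
Consider the fictitious receiver that misses exactly the states $(S',j)$ with $j\in S$. User $u_S$ bounds its entropy from below, and user $v_S$ bounds it from above. If $\Delta_g\to0$, the two bounds meet at order $\theta^2$, and Theorem~\ref{th:outer} shows that $g$ is almost entropic. Conversely, random variables that approximate $g$ give a way to repair the erasures of an uncoded round in the required time. The full proof is in Appendix~\ref{app:hard}.
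\end{IEEEproof}

Call a code \emph{linear} if, for each fixed state sequence, the transmitted bits are $\mathbb F_2$-linear functions of the message bits. This includes all codes that are linear over $\mathbb F_{2^L}$.

\begin{corollary}\label{cor:hard}
Fix any packet length, which may depend on $N$.
\begin{enumerate}
\item No algorithm, given $N$, outputs a first-order formula over the ordered field of reals, with rational coefficients, that defines $\{(\mu,\bR):\bR\in\mc C\}$. Here $\mu$ is the law of the erasure pattern.
\item There is a channel with $254$ users whose capacity region is strictly larger than the closure of the rates achievable by linear codes.
\end{enumerate}
\end{corollary}

The first statement covers linear programs, with any auxiliary variables, whose coefficients are rational functions of $\mu$ over $\mathbb Q$. All the bounds on the public feedback capacity in \cite{GGT,Wang} can be written in this form.

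\begin{IEEEproof}
Yashfe \cite[Theorem 1]{Yashfe} proved that no algorithm decides whether an integer-valued set function $g$ is almost entropic. One can check whether $g$ is a polymatroid. If it is, the channel and rates above are polynomials in $\theta$ with integer coefficients. Given a formula as in statement 1, the assertion $\lim_{\theta\to0}\Delta_g(\theta)=0$ becomes a first-order sentence about the reals, and such sentences are decidable \cite{Tarski}. Theorem~\ref{th:hard} would then contradict \cite{Yashfe}.

For statement 2, let $g$ be the rank function of the non-Fano matroid, so that $m=7$ and $g=g^{ti}$. It is representable over $\mathbb F_3$ and hence almost entropic. Let $\Lambda$ be the closed convex cone generated by the rank functions of families of subspaces over $\mathbb F_2$. There is a linear inequality that holds on $\Lambda$ and is violated by $g$; see \cite[Section 6]{BKL11} or \cite[Theorem 8.8]{DFZ}. Thus $g\notin\Lambda$.

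The cones $\Lambda$ are preserved by deletion, by grouping (take sums of subspaces) and by conditioning (take quotients). They are also preserved by taking tight parts: replace each subspace in turn by its intersection with the sum of the others. For linear codes, \eqref{hlim} shows that $h\in\Lambda$. If linear codes attained $T(\bR)$ along a sequence $\theta\to0$, the converse in Appendix~\ref{app:hard} would therefore give $g=g^{ti}\in\Lambda$. So they fail to attain it for all small $\theta$.
\end{IEEEproof}

\section{Conclusions}\label{concl}

The permutation bound is the feedback capacity region of every $N$-user BPEC precisely when $N\le3$, and this threshold is unchanged if erasures are required to be independent. For larger $N$, the bound gives the capacity within a constant factor for independent channels and within a logarithmic factor in general. An exact description for all $N$ would contain a description of the almost entropic cone.

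We have not determined the capacity region for $N=4$, and Corollary~\ref{cor:hard} does not exclude a formula for a particular $N$ or for independent channels. We also do not know whether the logarithm in Theorem~\ref{th:approx} is needed, and we have not tried to optimize the constant $5$.

\appendices

\section{Proof of Theorem~\ref{th:counter}}\label{app:counter}

Give rate zero to users $5,\ldots,N$. They may be placed last in \eqref{perm}, and they do not appear in \eqref{pent}. Let $y_1=1-\eta$ and
\[
R_3=\frac{1-\epsilon_3y_1}{\epsilon_3p_4},\qquad R_4=\frac{1-\epsilon_4y_1}{\epsilon_4p_3}.
\]
For $y\in[0,1]$, define
\[
\Phi_{34}(y)=\frac{R_3}{1-\epsilon_3y}+\frac{R_4}{1-\epsilon_3\epsilon_4y},\qquad
\Phi_{43}(y)=\frac{R_4}{1-\epsilon_4y}+\frac{R_3}{1-\epsilon_3\epsilon_4y}.
\]
These functions and their first two derivatives are bounded uniformly in $\eta$. All implied constants below depend only on $\epsilon_3,\epsilon_4$. Direct calculation gives
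\[
\Phi_{34}(y)-\Phi_{43}(y)=\frac y{1-\epsilon_3\epsilon_4y}\Big(\frac{1-\epsilon_3y_1}{1-\epsilon_3y}-\frac{1-\epsilon_4y_1}{1-\epsilon_4y}\Big).
\]
So the two functions have a common value $\Phi_0$ at $y_1$. Their slopes $\alpha=\Phi_{34}'(y_1)$ and $\beta=\Phi_{43}'(y_1)$ are positive, and
\[
\alpha-\beta=\frac{y_1}{1-\epsilon_3\epsilon_4y_1}\Big(\frac{\epsilon_3}{1-\epsilon_3y_1}-\frac{\epsilon_4}{1-\epsilon_4y_1}\Big)
\]
has a positive limit as $\eta\to0$. Set $c=\frac23(\alpha+\beta)$ and $R_1=R_2=c\eta^2$.

Consider an order in which exactly $k$ of the users $1,2$ precede both 3 and 4. For $k=0,1,2$, these $k$ users contribute $0$, $c\eta$ and $\frac32c\eta+O(\eta^2)$, respectively, to \eqref{perm}. The other $2-k$ contribute $O(\eta^2)$. Users 3 and 4 contribute at most $\max\{\Phi_{34}(y_1^k),\Phi_{43}(y_1^k)\}$. Up to $O(\eta^2)$, this is $\Phi_0+\alpha\eta$, $\Phi_0$ and $\Phi_0-\beta\eta$, respectively. Since $\frac32c-\beta=\alpha$,
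\begin{equation}\label{upp}
\Tout(\bR)\le\Phi_0+\eta\max\{\alpha,c\}+O(\eta^2).
\end{equation}

On the other hand, \eqref{pent} states that
\[
2q_1(T-c\eta)\ge q_0\Phi_{34}(1)+q_{12}\Phi_{43}(y_1^2)=q_0(\Phi_0+\alpha\eta)+q_{12}(\Phi_0-\beta\eta)+O(\eta^2).
\]
Here $q_0=p_3p_4>0$, $q_1=1-(1-q_0)y_1$ and $q_{12}=1-(1-q_0)y_1^2$. These three numbers differ by $O(\eta)$, and $q_0+q_{12}=2q_1-(1-q_0)\eta^2$. Hence
\begin{equation}\label{low}
T(\bR)\ge\Phi_0+\eta\Big(c+\frac{\alpha-\beta}2\Big)-O(\eta^2).
\end{equation}
The coefficient of $\eta$ in \eqref{low} exceeds $c$ by $(\alpha-\beta)/2$ and exceeds $\alpha$ by $(\alpha+\beta)/6$. Comparison with \eqref{upp} gives $T(\bR)>\Tout(\bR)$ for small $\eta$.

Finally, $\Tout$ and the lower bound on $T$ given by \eqref{pent} are continuous in the erasure probabilities and the rates. The strict inequality therefore persists on an open set, which includes points with all rates positive.\hfill$\blacksquare$

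\section{Proof of Theorem~\ref{th:approx}}\label{app:approx}

\subsection{Independent channels}

We show that $T\le5\,\Tout$. A user with $\epsilon_i=0$ can be served alone in time $R_i$, and adds exactly $R_i$ to \eqref{perm} when placed last. We may therefore assume that all $\epsilon_i>0$. Put $x_i=-\ln\epsilon_i$ and $x(A)=\sum_{i\in A}x_i$, and label the users so that $x_1\le\cdots\le x_N$. Then $1/p_A=f(x(A))$, where $f(s)=1/(1-e^{-s})$. The function $f$ is decreasing. Since $sf(s)$ is increasing, $f(cs)\ge f(s)/c$ for $c\ge1$.

For $r>0$, let $U_r=\{i:R_i>rx_i\}$. The vector $\bR$ is the integral over $r$ of the vector with entries $x_i$ on $U_r$ and $0$ elsewhere, and only finitely many such vectors occur. Because $x/(e^x-1)$ is decreasing, Theorem~\ref{th:fair} applies to the users of $U_r$ with rates $x_i$. Subadditivity gives
\begin{equation}\label{kappa}
T(\bR)\le\int_0^\infty\sum_{i\in U_r}x_i\,f\big(x(U_r\cap[i])\big)\,dr=\int f\,d\kappa .
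\end{equation}
Here $\kappa$ is the measure that, for each $r$ and each $i\in U_r$, puts mass $x_i\,dr$ at the point $x(U_r\cap[i])$. Its total mass is $R(\mc N)$.

For $s>0$, let $V_s=\{i:x_i\le s\}$. Form a set $A_s$ by taking users from $V_s$ in decreasing order of $R_i/x_i$, until $x(A_s)\ge s$ or $V_s$ is exhausted. Then $x(A_s)\le2s$. Both $A_s$ and $U_r\cap V_s$ are initial segments of this order, so
\begin{equation}\label{knap}
R(A_s)=\int_0^\infty x(A_s\cap U_r)\,dr\ge\int_0^\infty\min\{s,x(U_r\cap V_s)\}\,dr\ge\kappa((0,s]).
\end{equation}
For the last inequality, note that the users $i\in U_r$ with $x(U_r\cap[i])\le s$ belong to $V_s$, and their values $x_i$ sum to at most $s$.

We now concatenate these sets along a random geometric sequence, as in algorithms for the minimum latency problem \cite{GK}. Let $u$ be uniform on $[0,1]$ and $s_j=4^{j+u}$ for $j\in\mathbb Z$. List the sets $A_{s_j}$ in increasing order of $j$, omitting repeated users. This gives a permutation, since $A_s$ is empty for small $s$ and equals $\mc N$ for large $s$. For each user of $A_{s_j}$, the prefix $P$ ending at that user has $x(P)\le\sum_{l\le j}2s_l=\frac83s_j$.

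Let $\kappa'$ put mass $R_i$ at the point $x(P)$, where $P$ is the prefix ending at $i$. Let $\bar s$ be the smallest $s_j\ge s$, and let $\kappa''$ be the image of $\kappa$ under $s\mapsto\frac83\bar s$. By \eqref{knap}, $\kappa'((0,t])\ge\kappa''((0,t])$ for all $t$. The two measures have equal total mass and $f$ is decreasing, so
\[
\Tout(\bR)\ge\int f\,d\kappa'\ge\int f\big(\tfrac83\bar s\big)\,d\kappa(s)\ge\frac38\int\frac s{\bar s}\,f(s)\,d\kappa(s).
\]
For each $s$, the mean of $s/\bar s$ is $\int_0^14^{-v}dv=3/(4\ln4)$. Averaging over $u$ and using \eqref{kappa}, we obtain $\Tout\ge\frac9{32\ln4}T\ge T/5$.

\subsection{Arbitrary channels}

For $j\ge0$, let $\mc N_j=\{i:R_i>0,\ N^{-j-1}<p_i\le N^{-j}\}$. We ignore empty classes. Let $\lambda_j$ be the maximum of $R(A)/p_A$ over nonempty $A\subseteq\mc N_j$, and let $A_j$ attain it.

List the sets $A_j$ with even $j$ in decreasing order of $j$, followed by all other users. The users preceding $A_j$ have total reception probability at most $N\cdot N^{-j-2}\le p_{A_j}$. So $A_j$ contributes at least $\lambda_j/2$ to \eqref{perm}. The same argument applies to odd $j$, and therefore
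\begin{equation}\label{lam}
\sum_j\lambda_j\le4\,\Tout(\bR).
\end{equation}

We serve the classes separately. Fix $j$, and put $\delta=N^{-j-2}$ and $k_i=\lfloor R_i/(\lambda_j\delta)\rfloor$ for $i\in\mc N_j$. Then $\sum_{i\in A}k_i\delta\le\mu(F_A)$ for all $A\subseteq\mc N_j$. By the max-flow min-cut theorem, the probability of the states can be shared out so that each user $i$ gets mass $k_i\delta$ from $F_i$. After refining $\Omega$, we thus have pairwise disjoint events of probability $\delta$, of which $k_i$ are assigned to user $i$ and lie in $F_i$. Their total number $k$ is at most $p_{\mc N_j}/\delta\le N^3$.

Regard each event as the reception set of a virtual user with rate $\lambda_j\delta$. A real user can run the decoders of its virtual users. The virtual channel is symmetric and $L>\log_2N^3$, so Lemma~\ref{lem:ggt} gives delivery time
\[
\sum_{l=1}^k\frac{\lambda_j\delta}{l\delta}\le\lambda_j(1+3\ln N).
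\]
Each real user has rate less than $\lambda_j\delta$ left over. Plain retransmission delivers all of it in time at most $N\lambda_j\delta/N^{-j-1}=\lambda_j$. Summing over $j$ and using \eqref{lam} gives $T\le(8+12\ln N)\Tout$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:hard}}\label{app:hard}

\subsection{Converse}

Take $\phi$ and $h$ from Theorem~\ref{th:outer}. For $S\subseteq J$, let $D_S$ be the set of states $(S',j)$ with $j\in S$. It is the disjoint union of the sets $D_{\{j\}}$, $j\in S$. Hence $\mu(D_S)=d(S)\theta^2$ for an additive set function $d$ that does not depend on $\theta$.

Fix a nonempty $S$, and write $F=\Omega\setminus D_S$, $u=u_S$ and $v=v_S$. We have $F\subseteq F_u$, and $p_u=1-\psi(S)\theta^2$ by \eqref{greedy}. Apply \eqref{step} to $u$ with $F'=F_u$, and then to all other users with $F'=\Omega$. This gives
\[
\phi(F,\varnothing)\ge\frac1{1-\psi(S)\theta^2}+R(\mc N)-1\ge R(\mc N)+\psi(S)\theta^2 .
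\]
Next, $F=F_v\cup\{\sigma_S\}$, so $\mu(F)=p_v+\theta$. Properties 1 and 2 give
\[
\phi(F,\varnothing)\le\phi(F_v,\{v\})+\frac{R_v}{p_v+\theta}\le T-\frac{R_v}{p_v}+\frac{R_v}{p_v+\theta}\le T-\theta R_v=T-a_S\theta^2 .
\]
Combining the two estimates, we get
\begin{equation}\label{sand}
\psi(S)\le\frac{\phi(\Omega\setminus D_S,\varnothing)-R(\mc N)}{\theta^2}\le\psi(S)+\Delta_g(\theta).
\end{equation}
In particular, $\Delta_g\ge0$. Inequality \eqref{sand} also holds for $S=\varnothing$, since properties 1 and 2 give $\phi(\Omega,\varnothing)=R(\mc N)$.

Suppose that $\Delta_g(\theta)\to0$ along some sequence $\theta\to0$. We have $R(\mc N)=K+O(\theta)$, where $K=2^m-1$. Multiplying $\phi(\Omega\setminus D_S,\varnothing)$ by $1-d(S)\theta^2$ therefore gives
\[
h(\Omega\setminus D_S,\varnothing)=R(\mc N)+\theta^2\big(\psi(S)-Kd(S)+o(1)\big).
\]
The function
\[
S\mapsto\theta^{-2}\big(h(\Omega\setminus D_{J\setminus S},\varnothing)-h(\Omega\setminus D_J,\varnothing)\big)
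\]
is almost entropic. Indeed, it arises from $h$ by deleting the messages, grouping each $D_{\{j\}}$ into one variable, conditioning on $\Omega\setminus D_J$ and scaling. Its limit,
\[
\psi(J\setminus S)-\psi(J)+Kd(S)=g(S)-w|S|+Kd(S),
\]
is thus almost entropic as well. This limit differs from $g$ by an additive function, so its tight part is $g^{ti}$. By Lemma~\ref{lem:mc}, $g^{ti}$ and $g$ are almost entropic.

\subsection{Auxiliary random variables}

Now let $g$ be almost entropic. Choose variables $\zeta_j$ whose entropy function is close to $g$, so that in particular $H(\zeta_j)<w$. For large $\ell$, a block of $\ell$ independent copies of $\zeta_j$ can be compressed, with vanishing error probability, to a string $\xi_j$ of $\lceil w\ell\rceil$ bits. By Fano's inequality and a diagonal argument, we obtain such strings with
\[
H(\xi_S)=\ell g(S)+o(\ell),\qquad S\subseteq J,
\]
along a sequence $\ell\to\infty$.

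Let $V=(V_j:j\in J)$ consist of independent uniform strings of the same length, independent of $\xi$. Put $U=V\oplus\xi$. Since $U$ is independent of $\xi$,
\begin{equation}\label{mac}
I(V_S;U\mid V_{J\setminus S})=|S|\lceil w\ell\rceil-H(\xi_S\mid\xi_{J\setminus S})=\ell\psi(S)+o(\ell).
\end{equation}
The strong functional representation lemma \cite{LE} provides a finitely valued $C$, independent of $V$, and a function $\chi$ such that $U=\chi(V,C)$ and
\[
H(U\mid C)\le I(V;U)+\log_2\big(I(V;U)+1\big)+4 .
\]
As $C$ is independent of $V$, we have $I(V_{J\setminus S};U\mid C)\ge I(V_{J\setminus S};U)$. Subtracting and using \eqref{mac} gives
\begin{equation}\label{list}
H(U\mid C,V_{J\setminus S})\le\ell\psi(S)+o(\ell).
\end{equation}
Fix $\gamma\in(0,1)$. Then fix $\ell$ so large that, for every nonempty $S$, the quantity in \eqref{mac} exceeds $\ell\psi(S)/(1+\gamma)$ and the left side of \eqref{list} is less than $\ell(\psi(S)+\gamma)$.

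\subsection{Achievability}

Fix $\theta$, and give each user $i$ a message of $\lceil nR_i\rceil$ packets, where $n\to\infty$. The code has three phases and uses common randomness. All packet counts below hold up to $o(n)$ with probability tending to 1. We pad the blocks to fixed lengths and declare an error if a count is atypical.

\emph{Phase 1.} Send every packet once, using $nR(\mc N)$ slots. The packets missed by their intended users fall into three groups.
\begin{itemize}
\item The block $M_{S,j}$ of packets for $u_S$ sent in state $(S,j)$. It has $nb_{S,j}\theta^2$ packets. It is known to every $u_{S'}$ with $S'\ne S$, and to every $v_{S'}$ with $j\notin S'$.
\item The block $M_S$ of packets for $v_S$ sent in state $\sigma_S$. It has $na_S\theta^2$ packets and is known to all other users.
\item Packets for users $v_S$ sent in states $(S',j)$ with $j\in S$. There are $O(n\theta^3)$ of them.
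\end{itemize}

\emph{Phase 2.} Let $k=\lceil(1+\gamma)n\theta^2L/\ell\rceil$. Map each $M_{S,j}$ to a codeword $c_{S,j}(M_{S,j})$ consisting of $k$ strings of $\lceil w\ell\rceil$ bits. All entries of all codebooks are independent and uniform. Put
\[
V_j^k=\bigoplus_{S\ni j}c_{S,j}(M_{S,j}),\qquad j\in J .
\]
Let $C^k$ be $k$ independent copies of $C$, known to everyone. The transmitter computes $U^k$ by applying $\chi$ letter by letter. Averaged over the codebooks, $(V^k,C^k,U^k)$ consists of $k$ iid copies of $(V,C,U)$.

We convey $\Theta=(U^k,(M_S)_S)$ to all users by random hashing, as in \cite{Tuncel}. Each user first lists the candidates for $\Theta$ that agree with the blocks $M_S$ it holds and in which $U^k$ is conditionally typical. User $u_S$ knows $C^k$ and all $M_{S'}$. By \eqref{list} for the set $J$, its list has at most $2^{k\ell(\psi(J)+\gamma)}$ entries. User $v_S$ knows $C^k$, $V^k_{J\setminus S}$ and all $M_{S'}$ with $S'\ne S$. The logarithm of its list size is at most
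\[
k\ell(\psi(S)+\gamma)+na_S\theta^2L+o(n)\le k\ell(\psi(J)+2\gamma).
\]
Each list contains $\Theta$ with probability tending to 1.

Let $p_{min}=\min_ip_i=1-O(\theta)$. The transmitter sends a uniformly random function of $\Theta$ consisting of
\[
\tau=\Big\lceil\frac{k\ell(\psi(J)+3\gamma)}{Lp_{min}}\Big\rceil
\]
packets. Every user receives at least $k\ell(\psi(J)+3\gamma)-o(n)$ of these bits. A wrong candidate matches $r$ received bits with probability $2^{-r}$. By the union bound, all users recover $\Theta$ with probability tending to 1. In particular, $v_S$ recovers $M_S$.

User $u_S$ now knows $U^k$ and all codewords $c_{S',j}(M_{S',j})$ with $S'\ne S$. These codewords determine $V^k_{J\setminus S}$. They also shift the codebooks of $u_S$ by known amounts, and the shifted codebooks are still uniform and independent of each other and of $V^k_{J\setminus S}$. So $u_S$ faces random codes on the memoryless multiple access channel with inputs $V_j$, $j\in S$, and output $(U,V_{J\setminus S})$. Input $j$ has asymptotic rate $\ell b_{S,j}/(1+\gamma)$ bits per letter. By \eqref{greedy} and the choice of $\ell$, every nonempty $A\subseteq S$ satisfies
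\[
\sum_{j\in A}\frac{\ell b_{S,j}}{1+\gamma}\le\frac{\ell\psi(A)}{1+\gamma}<I(V_A;U\mid V_{J\setminus A}).
\]
These are the conditions of the random coding theorem for the multiple access channel \cite[Chapter 4]{EK}. Hence $u_S$ recovers all its blocks $M_{S,j}$ with probability tending to 1.

\emph{Phase 3.} Retransmit each packet of the third group until its user receives it. This takes $O(n\theta^3)$ slots.

Adding the three phases, and letting $n\to\infty$ and then $\gamma\to0$, we obtain
\[
T(\bR)\le R(\mc N)+\frac{\psi(J)\theta^2}{p_{min}}+O(\theta^3)=R(\mc N)+\psi(J)\theta^2+O(\theta^3).
\]
Thus $\Delta_g(\theta)=O(\theta)$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{GT} L.~Georgiadis and L.~Tassiulas, ``Broadcast erasure channel with feedback --- capacity and algorithms,'' in \emph{Proc. NetCod}, 2009.

\bibitem{GGT} M.~Gatzianas, L.~Georgiadis, and L.~Tassiulas, ``Multiuser broadcast erasure channel with feedback --- capacity and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1009.1254.

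\bibitem{Wang} C.-C.~Wang, ``On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012; see also arXiv:1010.2436.

\bibitem{OL} L.~Ozarow and S.~Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.

\bibitem{AGGT} S.~Athanasiadou, M.~Gatzianas, L.~Georgiadis, and L.~Tassiulas, ``Stable XOR-based policies for the broadcast erasure channel with feedback,'' arXiv:1211.5358.

\bibitem{PG} A.~Papadopoulos and L.~Georgiadis, ``Multiuser broadcast erasure channel with feedback and side information, and related index coding results,'' arXiv:1311.7245.

\bibitem{GKY} A.~Ghorbel, M.~Kobayashi, and S.~Yang, ``Content delivery in erasure broadcast channels with cache and feedback,'' arXiv:1602.04630.

\bibitem{HS} M.~Heindlmaier and S.~Saeedi Bidokhti, ``Capacity regions of two-receiver broadcast erasure channels with feedback and memory,'' arXiv:1612.01487.

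\bibitem{KV} S.~Kannan and P.~Viswanath, ``Capacity of multiple unicast in wireless networks: A polymatroidal approach,'' arXiv:1111.4768.

\bibitem{Yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302.

\bibitem{BKL13} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Broadcasting with side information: Bounding and approximating the broadcast rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{GN} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{CG} T.~Chan and A.~Grant, ``Dualities between entropy functions and network codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{ESG} S.~El Rouayheb, A.~Sprintson, and C.~Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

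\bibitem{BKL11} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' arXiv:1108.2489.

\bibitem{MC} F.~Mat\'u\v s and L.~Csirmaz, ``Entropy region and convolution,'' arXiv:1310.5957.

\bibitem{Tarski} A.~Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}. Univ. of California Press, 1951.

\bibitem{DFZ} R.~Dougherty, C.~Freiling, and K.~Zeger, ``Achievable rate regions for network coding,'' arXiv:1311.4601.

\bibitem{GK} M.~Goemans and J.~Kleinberg, ``An improved approximation ratio for the minimum latency problem,'' \emph{Math. Program.}, vol.~82, 1998.

\bibitem{LE} C.~T.~Li and A.~El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{Tuncel} E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

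\bibitem{EK} A.~El Gamal and Y.-H.~Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\end{thebibliography}

\end{document}
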